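\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\op}{{\rm op}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\uHom}{\underline{\rm Hom}}
\newcommand{\uEnd}{\underline{\rm End}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\sVec}{{\rm sVec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
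\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title[Factorizations and relative extensions]{Factorizations and relative extensions of finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gelaki proved that exact sequences of fusion categories are Morita dual to exact factorizations. We extend this duality to all factorizations $\B=\A\C$ of finite tensor categories, in any characteristic and with arbitrary intersection $\A\cap\C$, and we determine the structure of such factorizations. Each of them is built from a product over a braided category and a factorization of the group attached to a symmetric category. We classify factorizations, up to Morita equivalence over the intersection, by pairs of commutative algebras in Drinfeld centers. For fusion categories in characteristic zero we turn this into a classification by factorized finite groups and crossed braided categories.
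\end{abstract}

\maketitle

\section{Introduction}

A factorization of a finite group $G$ is a pair of subgroups $H,K$ with $G=HK$. It is exact if $H\cap K=1$. Many basic examples, such as central products or $A_5=A_4D_{10}$, are not exact. Similarly, two tensor subcategories $\A,\C$ of a finite tensor category $\B$ form a \emph{factorization} $\B=\A\C$ if every object of $\B$ is a subquotient of some $X\ot Y$ with $X\in\A$, $Y\in\C$, and the factorization is \emph{exact} if $\A\cap\C=\Vect$. There are two evident sources of factorizations: gradings by a group $G=HK$, and \emph{central products} $\U\boxtimes_\Y\V$ of two tensor categories over a braided category $\Y$.

Exact factorizations of fusion categories were introduced by Gelaki \cite{G}. His main result \cite[Theorem 4.1]{G} is that an exact sequence
\begin{equation}\label{old}
\A\to\B\to\C\boxtimes\End(\N)
\end{equation}
in the sense of Etingof and Gelaki \cite{EG} (a generalization of \cite{BN}) gives an exact factorization of $\B^*_{\C\boxtimes\N}$ into $\A^*_\N$ and $\C$, and conversely. Basak and Gelaki \cite{BG} extended this to finite tensor categories. M\"uller, Pe\~na Pollastri and Plavnik \cite{MPP} found the fusion rules of an exact factorization of fusion categories. Using their work, Etingof, Nikshych and Ostrik \cite{ENO2} reduced the classification of such factorizations to a succession of graded extensions. All these results require $\A\cap\C=\Vect$. For a nontrivial intersection, \cite{G} and \cite{BG} give a dimension formula.

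The first aim of this paper is to describe all factorizations, with no assumption on the intersection, on semisimplicity, or on the characteristic. Theorem \ref{structure} says that the two sources above account for everything, once gradings are defined by arbitrary symmetric subcategories of the center. Namely, $\B=\A\C$ if and only if $\B$ has such a grading in which $\A$ and $\C$ are transversal and the neutral component is a central product $\U\boxtimes_\Y\V$ with $\U\subseteq\A$, $\V\subseteq\C$. For fusion categories in characteristic $0$ this takes the following form (Corollary \ref{fusion}). After passing to bimodules over an algebra in $\A\cap\C$, the category $\B$ is an extension of $\U\boxtimes_\Y\V$ by a finite group $G=HK$, the factors are supported on $H$ and $K$, and $\Y$ is nondegenerate or slightly degenerate. The passage to bimodules cannot be avoided (Example \ref{A5}). We then classify factorizations up to this operation. Theorem \ref{class} does so for all finite tensor categories, in terms of pairs of commutative algebras. Theorem \ref{classfus} does so for fusion categories, in terms of factorized groups and crossed braided categories. It also computes the center of $\B$, and so addresses both parts of \cite[Question 3.10]{G} without assuming exactness.

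The second aim is to remove exactness from Gelaki's theorem. We define exact sequences
$$\A\to\B\to\End_\C(\N\boxtimes_\D\C)$$
\emph{relative to} a tensor subcategory $\D\subseteq\C$. The case $\D=\Vect$ is \eqref{old}, and every surjective tensor functor, normal or not, is part of a relative exact sequence. Theorem \ref{main} gives a bijection between these sequences and factorizations with intersection $\D$, equipped with a module category over the first factor. So the structure and classification theorems apply to relative extensions as well.

Our method rests on the correspondence between tensor subcategories and commutative algebras in the center, due to Davydov, M\"uger, Nikshych and Ostrik \cite{DMNO}. In the nonsemisimple case it also rests on theorems of Coulembier, Stroi\'nski and Zorman \cite{CSZ} and of Shimizu \cite{Sh}. Our use of a subcategory of the center together with its centralizer is modelled on \cite{NNW} and \cite[Section 3]{DNO}.

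The paper is organized as follows. Section 2 collects the results that we quote. Section 3 is preparatory and translates factorizations into the center. Section 4 contains the structure and classification theorems. In Section 5 we prove the duality with relative exact sequences, give examples, and state what remains open.

\section{Preliminaries}

We work over an algebraically closed field $k$ of arbitrary characteristic. Tensor categories and module categories are finite, and actions are exact in each variable. Our general reference is \cite{EGNO}. We write $d$ for the Frobenius--Perron dimension of objects and of categories.

A full subcategory is \emph{closed} if it is stable under finite direct sums and subquotients. Tensor subcategories are closed by definition, and $\langle X\rangle$ is the one generated by $X$. If $\K$ is closed, $M\cap\K$ denotes the largest subobject of $M$ lying in $\K$. For an algebra $R$ in $\X$, we write $\X_R$, ${}_R\X$ and ${}_R\X_R$ for the categories of right modules, left modules and bimodules.

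\subsection{Module categories}
Every left module category over a tensor category $\X$ has the form $\X_R$ \cite{DSS}. By the main theorem of \cite{CSZ}, the following are equivalent: $\X_R$ is exact; $R$ has no nonzero nilpotent ideal; $R$ is a finite product of simple algebras. Thus $\X_R$ is indecomposable exact if and only if $R$ is simple. Note that simplicity is unaffected by enlarging $\X$.

Let $\M$ be indecomposable exact and $0\ne M\in\M$. Then $\uHom(M,-)$ identifies $\M$ with $\X_{\uEnd(M)}$, and every object of $\M$ is a quotient of some $X\ot M$. We let the dual category $\X^*_\M$ act on $\M$ on the right, so that $\X^*_{\X_R}={}_R\X_R$. We have $d(\X^*_\M)=d(\X)$ and $\End_{\X^*_\M}(\M)=\X$, and dualization interchanges injective and surjective tensor functors \cite[Sections 7.12, 7.16, 7.17]{EGNO}.

\begin{lemma}\label{gen}
The closed module subcategory generated by a simple object $M$ of any module category is indecomposable exact.
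\end{lemma}

\begin{proof}
Write the module category as $\X_R$, and let $J$ be a maximal nilpotent ideal of $R$. Then $MJ\ne M$, so $MJ=0$. Since $R/J$ is a product of simple algebras $R_i$, the object $M$ lies in some $\X_{R_i}$. This is a closed module subcategory. It is indecomposable exact, hence generated by $M$.
\end{proof}

\subsection{Tensor functors and commutative algebras}\label{functors}
We use the following facts from \cite[Sections 6.1--6.3, 8.8]{EGNO} and \cite{BN}. A fully faithful tensor functor is an equivalence onto a tensor subcategory, and a proper tensor subcategory has smaller dimension. If $T:\X\to\Y$ is a surjective tensor functor with right adjoint $T^r$, then every object of $\Y$ is a quotient of some $T(X)$, and
$$d(T^r(\one))=d(\X)/d(\Y).$$
If moreover $\X$ is braided and $T$ is central, then $S:=T^r(\one)$ is a simple commutative algebra, and $T$ is the free module functor $\X\to\X_S$. Conversely, $\X_S$ is a tensor category for every simple commutative algebra $S$ \cite{CSZ}.

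A subalgebra $S_0$ of a simple commutative algebra $S$ is simple. Indeed, a nilpotent ideal of $S_0$ generates a nilpotent ideal of $S$, so it vanishes, and $\Hom(\one,S_0)=\Hom(\one,S)=k$.

A symmetric tensor category is \emph{incompressible} if every surjective symmetric tensor functor out of it is an equivalence. In characteristic $0$, every finite symmetric tensor category has a symmetric tensor functor to $\sVec$ \cite{De}, so the incompressible ones are $\Vect$ and $\sVec$.

\subsection{The center}\label{center}
For $V\in\Z(\B)$ and $X\in\B$, let $\sigma_{V,X}:V\ot X\to X\ot V$ be the half-braiding. We write $c_{V,X}$ for it when $X\in\Z(\B)$, and we omit the forgetful functor from the notation. For a tensor subcategory $\K\subseteq\Z(\B)$, let $\K'$ be its centralizer, and let $\overline\K\subseteq\B$ be its image. By \cite[Theorems 1.1 and 4.9]{Sh}, $\K''=\K$. The \emph{M\"uger center} of $\K$ is $\K\cap\K'$.

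Let $L\in\Z(\B)$ be the value at $\one$ of the right adjoint of the forgetful functor. It is a simple commutative algebra with multiplication $m$, and $\B=\Z(\B)_L$. The counit $\eps:L\to\one$ is an algebra map in $\B$, and $g\mapsto\eps g$ is a bijection $\Hom_{\Z(\B)}(V,L)\to\Hom_\B(V,\one)$.

For $V\in\Z(\B)$, we say that a morphism $f:V\to\one$ in $\B$ \emph{commutes} with $X\in\B$ if
$$(\id_X\ot f)\sigma_{V,X}=f\ot\id_X.$$
Such $X$ form a tensor subcategory. For a subobject $V\subseteq L$ and $f=\eps|_V$, we denote this subcategory by $\B[V]$.

For a tensor subcategory $\A\subseteq\B$, let $\Z_\A(\B)=(\B\boxtimes\A^{\op})^*_\B$ be the category of objects of $\B$ with a half-braiding with $\A$. The functor $\Z(\B)\to\Z_\A(\B)$ is dual to an inclusion, so it is surjective. The value $L_\A$ at $\one$ of its right adjoint is a subalgebra of $L$. By construction,
\begin{equation}\label{galois}
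d(L_\A)=d(\B)/d(\A),\qquad V\subseteq L_\A\iff\A\subseteq\B[V].
\end{equation}

Finally, for a simple algebra $R\in\B$ we identify $\Z(\B)$ with $\Z({}_R\B_R)$ by Schauenburg's equivalence $V\mapsto V\ot R$ \cite{Sc}. We write $L^R\in\Z(\B)$ for the algebra $L$ of ${}_R\B_R$.

\section{Factorizations of finite tensor categories}

In Sections 3 and 4, $\A$ and $\C$ are tensor subcategories of $\B$, and $\D:=\A\cap\C$. Let $\A\C$ be the closed subcategory generated by the objects $X\ot Y$ with $X\in\A$, $Y\in\C$.

We need the dimension formula of \cite[Lemma 3.2]{G} and \cite[Proposition 3.7]{BG} without further hypotheses. In view of \cite{CSZ}, it follows by the same Frobenius--Perron argument.

\begin{proposition}\label{product}
The category $\A\C$ is an indecomposable exact module category over $\A\boxtimes\C^{\op}$, and the tensor product induces an equivalence $\A\boxtimes_\D\C\cong\A\C$. Moreover,
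$$d(\A)d(\C)\le d(\B)d(\D),$$
with equality if and only if $\B=\A\C$.
\end{proposition}

\begin{proof}
Put $\T=\A\boxtimes\C^{\op}$ and $\T_0=\D\boxtimes\D^{\op}$. The first claim is Lemma \ref{gen} for $M=\one$. Hence $\A\C=\T_E$, where $E=\uEnd_\T(\one)$.

A morphism $X\boxtimes Y\to E$ is the same as a morphism $f:X\ot Y\to\one$, or a morphism $X\to Y^*$. The image $W$ of the latter lies in $\D$, and $f$ factors as
\begin{equation}\label{factor}
X\ot Y\xrightarrow{a\ot b}W\ot{}^*W\xrightarrow{\ev}\one
\end{equation}
with $a,b$ surjective. Therefore $E\in\T_0$, so $E=\uEnd_{\T_0}(\one)$. This gives $\A\C=\T\boxtimes_{\T_0}\D=\A\boxtimes_\D\C$.

Let $R_\T=\sum_T d(T)P(T)$ be the regular virtual projective object of $\T$. The function
$$\mu(Z)=\dim\Hom(R_\T\ot\one,Z)=d(\uHom(\one,Z))$$
on $\A\C$ is additive and satisfies $\mu(T\ot Z)=d(T)\mu(Z)$. By the Frobenius--Perron theorem, $\mu(Z)=d(E)d(Z)$. So $R_\T\ot\one=d(E)\sum_Z d(Z)P_{\A\C}(Z)$, where $Z$ runs over the simple objects of $\A\C$, and $P_{\A\C}$ denotes projective covers in $\A\C$. Taking dimensions, we get
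$$d(\A)d(\C)=d(E)\sum_Z d(Z)\,d(P_{\A\C}(Z)).$$
The case $\A=\C=\D$ shows that $d(E)=d(\D)$. Since $P_{\A\C}(Z)$ is a quotient of $P_\B(Z)$, the sum is at most $d(\B)$. Equality holds exactly when $\A\C$ contains all projective objects of $\B$.
\end{proof}

In particular, $\B=\A\C$ if and only if $\B=\C\A$. The dimension criterion also justifies the next definition.

\begin{definition}
Let $\B=\A\C$, and let $R$ be a simple algebra in $\D$. The factorization ${}_R\B_R=({}_R\A_R)({}_R\C_R)$, whose intersection is ${}_R\D_R$, is called a \emph{Morita transform} of $\B=\A\C$. So is any factorization equivalent to it.
\end{definition}

For fusion categories, part (i) of the following lemma is \cite[Theorem 4.10]{DMNO}. See \cite{Mo,SY} for the nonsemisimple theory. We include a proof of the form that we use.

\begin{lemma}\label{corr}
(i) The map $\A\mapsto L_\A$ is an inclusion-reversing bijection from tensor subcategories of $\B$ to subalgebras of $L$. Its inverse is $S\mapsto\B[S]$.

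(ii) For a tensor subcategory $\K\subseteq\Z(\B)$ we have $L_{\overline\K}=L\cap\K'$. Hence $\overline\K\subseteq\A$ if and only if $L_\A\in\K'$.
\end{lemma}

\begin{proof}
(i) By \eqref{galois}, the categories $\A\subseteq\B[L_\A]$ have the same algebra. So they have the same dimension and coincide.

Let $S\subseteq L$ be a subalgebra. It is simple, and we have surjective tensor functors $\Z(\B)\to\Z(\B)_S\to\B$. Dualizing with respect to $\B$ gives inclusions $\B\boxtimes\Vect\subseteq\T\subseteq\B\boxtimes\B^{\op}$. Write $\T\cap(\Vect\boxtimes\B^{\op})=\Vect\boxtimes\A^{\op}$. Since $\T$ and $\Vect\boxtimes\B^{\op}$ factorize $\B\boxtimes\B^{\op}$, Proposition \ref{product} gives $d(\T)=d(\B)d(\A)$. So $\T=\B\boxtimes\A^{\op}$. Dualizing again, we get $\Z(\B)_S=\Z_\A(\B)$, compatibly with the functors from $\Z(\B)$ and to $\B$. Thus $S=L_\A$.

(ii) Let $V\subseteq L$ and $X\in\Z(\B)$. By naturality of the half-braiding of $X$, we have $(\eps\ot\id)c_{X,V}=\id\ot\eps$. So $\eps|_V$ commutes with $X$ if and only if $(\eps\ot\id)(c_{X,V}c_{V,X}-\id)=0$. By adjunction and rigidity, a morphism $V\ot X\to L\ot X$ in $\Z(\B)$ is determined by its composition with $\eps\ot\id$. Hence the condition says that $V$ centralizes $X$. Now apply \eqref{galois} and (i).
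\end{proof}

Case (a) of the next lemma is the construction of Ostrik and Utiralova \cite[Theorem 5.13]{OU}.

\begin{lemma}\label{embed}
Let $S\in\Z(\B)$ be a simple commutative algebra, let $R\in\B$ be a simple algebra, and let $p:S\to R$ be an algebra map in $\B$ such that
\begin{equation}\label{central}
m_R(\id_R\ot p)\sigma_{S,R}=m_R(p\ot\id_R).
\end{equation}
Then $p$ induces an embedding of algebras $S\to L^R$. Condition \eqref{central} holds in each of the following cases:

(a) $p$ is surjective;

(b) $S=L_\A$, $R\in\A$, and $p$ is $\eps$ followed by the unit of $R$.

\noindent In case (b) the image of $S$ is the algebra $L_{{}_R\A_R}$.
\end{lemma}

\begin{proof}
Condition \eqref{central} says that $m_R(p\ot\id):S\ot R\to R$ is a bimodule map. It is then an algebra map to the unit object of ${}_R\B_R$. By adjunction it gives an algebra map $S\to L^R$, which is injective because $S$ is simple.

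In case (a), compose \eqref{central} with the surjection $\id_S\ot p$. It becomes $p\,m_Sc_{S,S}=p\,m_S$, which is true. In case (b), \eqref{central} says that $\eps|_S$ commutes with $R$. Moreover, $\eps\ot\id_R$ commutes with every object of ${}_R\A_R$. So $S$ embeds in $L_{{}_R\A_R}$, and the dimensions agree by \eqref{galois}.
\end{proof}

We can now recognize factorizations in the center.

\begin{theorem}\label{criterion}
The following are equivalent:

(i) $\B=\A\C$.

(ii) The multiplication $m:L_\A\ot L_\C\to L$ is injective.

(iii) $L_\A$ and $L_\C$ centralize each other, and the algebra $L_\A\ot L_\C$ is simple.

\noindent In this case $m$ identifies $L_\A\ot L_\C$ with $L_\D$.
\end{theorem}

\begin{proof}
Suppose that (i) holds. For $X\in\B$, put $\rho_X=(\id\ot\eps)\sigma_{L,X}:L\ot X\to X$, and let $\pi_X:L\to X\ot X^*$ be the corresponding morphism. We have
\begin{equation}\label{rho}
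\rho_{X\ot Y}=(\id_X\ot\rho_Y)(\sigma_{L,X}\ot\id_Y),\qquad \rho_X(m\ot\id_X)=\rho_X(\id_L\ot\rho_X).
\end{equation}
By the first identity, $\bigcap_X\ker\pi_X$ is stable under the half-braiding of $L$. It is killed by $\eps=\pi_\one$, so it is zero. By naturality of $\rho$, it follows that $\pi_Z$ is injective whenever every object of $\B$ is a subquotient of a multiple of $Z$.

Let $X$ and $Y$ be projective generators of $\A$ and $\C$. Then $\pi_{X\ot Y}$ and $\pi_{Y\ot X}$ are injective. Since $\eps|_{L_\C}$ commutes with $Y$, we have $\rho_{X\ot Y}=\rho_X\ot\id_Y$ on $L_\C\ot X\ot Y$. So $\pi_X$ is injective on $L_\C$. Likewise, $\pi_Y$ is injective on $L_\A$. By \eqref{rho}, the restriction of $\pi_{X\ot Y}\circ m$ to $L_\A\ot L_\C$ is the composition
$$L_\A\ot L_\C\xrightarrow{\pi_X}L_\A\ot X\ot X^*\xrightarrow{\sigma}X\ot L_\A\ot X^*\xrightarrow{\pi_Y}X\ot Y\ot Y^*\ot X^*,$$
where identity factors are omitted. All three maps are injective, so (ii) holds.

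Suppose that (ii) holds. The image of $L_\A\ot L_\C$ lies in $L_\D$, so \eqref{galois} gives $d(\B)d(\D)\le d(\A)d(\C)$. By Proposition \ref{product} this is an equality. Hence (i) holds, and the image is $L_\D$. Since $L$ is commutative, $m\,c_{L_\C,L_\A}c_{L_\A,L_\C}=m$, so the double braiding is trivial. Thus (iii) holds as well.

Finally, (iii) implies (ii) because $m$ is an algebra map.
\end{proof}

\section{Structure and classification of factorizations}

We say that tensor subcategories $\U,\V\subseteq\B$ \emph{commute} if they are equipped with a natural isomorphism $\beta_{U,V}:U\ot V\to V\ot U$, for $U\in\U$ and $V\in\V$, satisfying both hexagon axioms. Then $\U\V$ is the image of a tensor functor $\U\boxtimes\V\to\B$. Also, $\beta$ makes $\Y:=\U\cap\V$ a braided category which is central in $\U$ and in $\V$. By Proposition \ref{product}, $\U\V$ is the usual tensor product $\U\boxtimes_\Y\V$ over a braided category (cf.\ \cite{Gr,DNO}). We call it a \emph{central product}.

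\begin{definition}
A \emph{symmetric grading} of $\B$ is a symmetric tensor subcategory $\E\subseteq\Z(\B)$. Its \emph{base} is $\overline\E$, and its \emph{neutral component} is $\B_1:=\overline{\E'}$. We put $O=L\cap\E$ and $O_\A=L_\A\cap\E$. Two tensor subcategories $\A,\C$ containing the base are \emph{transversal} if the multiplication $O_\A\ot O_\C\to O$ is injective.
\end{definition}

By Subsection \ref{functors}, the base is the symmetric category $\E_O$. By Lemma \ref{corr}, $L_{\B_1}=O$. So $\B_1$ consists of the objects commuting with all morphisms $E\to\one$, $E\in\E$, and
\begin{equation}\label{index}
d(\B)/d(\B_1)=d(O)=d(\E)/d(\overline\E).
\end{equation}

Suppose that $\A\supseteq\overline\E$. The image $\E_\A$ of $\E$ in $\Z(\A)\subseteq\Z_\A(\B)$ is a symmetric grading of $\A$ with the same base, and $d(\E_\A)=d(\E)/d(O_\A)$. Every object of $\E_\A$ is a quotient of an object of $\E$, so its neutral component is $\A_1:=\A\cap\B_1$. Applying \eqref{index} to $\A$, we get
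\begin{equation}\label{indexA}
d(\A)=d(\A_1)\,d(O)/d(O_\A).
\end{equation}

\begin{example}\label{groups}
If the base is $\Vect$, then $\E=\Rep(G)$ for a finite group scheme $G$. We have $\E_\A=\Rep(H)$ and $\E_\C=\Rep(K)$ for subgroup schemes $H,K$, and $O_\A$, $O_\C$ are the algebras of functions on $G/H$, $G/K$. Transversality means that $G=HK$. If the base is $\sVec$ and ${\rm char}\,k=0$, the same holds with finite supergroups containing the parity element.

Suppose that the base is $\Vect$ and $G$ is a finite group, which is automatic in characteristic $0$. The half-braidings form a tensor automorphism of the fiber functor of $\E$ over the commutative algebra $\End(\id_\B)$. So $\B=\bigoplus_{g\in G}\B_g$, where $\sigma_{E,X}$ is the action of $g$ on $E$ for $X\in\B_g$. This is a faithful grading in the usual sense, and $H,K$ are the supports of $\A,\C$.
\end{example}

\begin{lemma}\label{commute}
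Let $\K\subseteq\Z(\B)$ be a tensor subcategory, and let $\E=\K\cap\K'$. Then $\U:=\overline{\K'}$ and $\V:=\overline\K$ commute, and $\U\V$ is the neutral component of $\E$. The M\"uger center of $\Y=\U\cap\V$ is the base $\overline\E$.
\end{lemma}

\begin{proof}
For $X'\in\K'$ and $X\in\K$, put $\beta_{X',X}=c_{X',X}=c_{X,X'}^{-1}$. The first expression is natural in $X$ with respect to all morphisms of $\B$, and the second is natural in $X'$ in the same sense. The projective objects of $\U$ and $\V$ are direct summands in $\B$ of objects of $\K'$ and $\K$. So $\beta$ extends, through projective presentations, to a natural isomorphism on $\U\times\V$. The hexagon axioms pass to quotients, as do the identities
\begin{equation}\label{beta}
\beta_{X',V}=\sigma_{X',V},\qquad\beta_{U,X}=\sigma_{X,U}^{-1}.
\end{equation}
The centralizer of $\K'\K$ is $\E$, so $\E'=\K'\K$. Hence $\B_1=\U\V$.

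Clearly $\overline\E\subseteq\Y$. Let $W\in\Y$. By Lemma \ref{corr}, $W\in\overline\E$ if and only if $W$ commutes with every morphism from an object of $\E'$ to $\one$. Every object of $\E'$ is a quotient of some $X'\ot X$, so it suffices to test morphisms $f:X'\ot X\to\one$. As in \eqref{factor}, $f=\ev\circ(a\ot b)$ for surjections $a:X'\to Y$ and $b:X\to{}^*Y$ with $Y\in\Y$, and every $Y\in\Y$ occurs in this way. By \eqref{beta} and naturality of $\beta$, the morphism $f$ commutes with $W$ if and only if
$$(\id_W\ot\ev)(\beta_{Y,W}\ot\id)(\id_Y\ot\beta_{W,{}^*Y}^{-1})=\ev\ot\id_W.$$
By rigidity, there is only one morphism that can stand in the place of $\beta_{W,{}^*Y}^{-1}$ in this equation. By the hexagon axiom, it is $\beta_{{}^*Y,W}$. So $W\in\overline\E$ if and only if $W$ centralizes all of $\Y$.
\end{proof}

\begin{theorem}\label{structure}
Let $\A,\C$ be tensor subcategories of a finite tensor category $\B$. The following are equivalent:

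(i) $\B=\A\C$.

(ii) There is a symmetric grading of $\B$ with base contained in $\A\cap\C$, such that $\A$ and $\C$ are transversal and
$$\B_1=\U\boxtimes_\Y\V$$
is a central product of tensor subcategories $\U\subseteq\A$ and $\V\subseteq\C$.

\noindent The data in (ii) can be chosen so that the base is the M\"uger center of $\Y$. After a Morita transform of the factorization, they can be chosen so that, in addition, the base is incompressible.
\end{theorem}

\begin{proof}
Suppose that (i) holds. Take $\K=\langle L_\A\rangle$, and let $\E,\U,\V,\Y$ be as in Lemma \ref{commute}. We have $L_\A\in\K''$, and $L_\C\in\K'$ by Theorem \ref{criterion}. So Lemma \ref{corr}(ii) gives
\begin{equation}\label{incl}
\U\subseteq\A,\qquad\V\subseteq\C,\qquad\overline\E\subseteq\Y\subseteq\D.
\end{equation}
Transversality follows from Theorem \ref{criterion}(ii). This proves (ii), and the base is the M\"uger center of $\Y$ by Lemma \ref{commute}.

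Suppose that (ii) holds. Then $\B_1=\A_1\C_1$, so $d(\A_1)d(\C_1)=d(\B_1)d(\D_1)$. By \eqref{index} and \eqref{indexA},
$$\frac{d(\A)d(\C)}{d(\B)d(\D)}=\frac{d(O_\D)}{d(O_\A)d(O_\C)}.$$
The right side is at least $1$, since $O_\A\ot O_\C$ embeds in $O_\D$. So (i) holds by Proposition \ref{product}.

For the last claim, keep $\K$ and $\E$ as in the first paragraph. Choose a simple commutative algebra $S\in\E$ of maximal dimension. One exists because $d(S)\le d(\E)$, which leaves finitely many values. By maximality, $\I:=\E_S$ is incompressible. Let $R$ be a simple quotient algebra of $S$ in $\B$. Then $R\in\overline\E\subseteq\D$. By Lemma \ref{embed}(b), the Morita transform by $R$ does not change $L_\A$, $\K$ or $\E$. By Lemma \ref{embed}(a), $S$ embeds in $L^R\cap\E$. So the new base is the target of a surjective symmetric tensor functor from $\I$, and hence equals $\I$.
\end{proof}

\begin{remark}
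For an exact factorization, $\Y$ and the base are both $\Vect$, and Morita transforms have no effect. In general, the incompressible base is $\Vect$ or $\sVec$ in characteristic $0$. In characteristic $p$ it is a subcategory of some ${\rm Ver}_{p^n}$ according to the recent preprint \cite{OA}, which we do not use.
\end{remark}

\begin{corollary}\label{fusion}
Let $\B=\A\C$ be a factorization of a fusion category, with ${\rm char}\,k=0$. After a Morita transform, $\B$ is faithfully graded by a finite group $G$ so that:

(i) $G=HK$, where $H$ and $K$ are the supports of $\A$ and $\C$;

(ii) the trivial component is a central product $\U\boxtimes_\Y\V$, where $\U\subseteq\A$, $\V\subseteq\C$, and the M\"uger center of $\Y$ is $\Vect$ or $\sVec$.

\noindent Conversely, any $\A,\C\subseteq\B$ satisfying (i) and (ii) form a factorization.
\end{corollary}

\begin{proof}
If the incompressible base is $\Vect$, apply Example \ref{groups}. Otherwise it is $\sVec$. Since $\E$ is semisimple, $\E=\Rep(\tilde G,z)$ for a finite group $\tilde G$ with a central element $z$ of order $2$ \cite{De}, and $O$ is the algebra of functions on $G:=\tilde G/\langle z\rangle$. The subcategory $\Rep(G)\subseteq\E$ is a symmetric grading with base $\Vect$. It contains $O$, so it has the same $O$, $O_\A$, $O_\C$ and $\B_1$ as $\E$. Now Example \ref{groups} applies to it.

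For the converse, $\B_{hk}$ is generated as a closed subcategory by $X\ot\B_1\ot Y$, for any nonzero $X\in\A\cap\B_h$ and $Y\in\C\cap\B_k$.
\end{proof}

\begin{corollary}\label{corefree}
Let $\B=\A\C$ be a finite tensor category, with ${\rm char}\,k=0$. Suppose that every object of $\Z(\B)$ lying in $\A$ or in $\C$ is a multiple of $\one$ in $\B$. Then $\B=\Vect(G,\omega)$, and the factorization comes from a factorization $G=HK$ of a finite group.

In particular, suppose that every central object which is not a multiple of $\one$ generates $\B$. Then $\B$ is not a product of two proper tensor subcategories, unless it is a pointed fusion category.
\end{corollary}

\begin{proof}
By \eqref{incl}, the categories $\U=\overline{\K'}$, $\V=\overline\K$ and $\overline\E$ are trivial. So $\B$ is graded by a finite group $G=HK$, with trivial component $\Vect$.
\end{proof}

\begin{example}\label{A5}
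The Morita transform in Corollary \ref{fusion} is necessary. Let $G=A_5$, $H=A_4$ and $K=D_{10}$ (of order $10$). Then $G=HK$, and $H\cap K$ has order $2$. Let $\B=\A\C$ be the Morita transform of $\Vect(G)=\Vect(H)\Vect(K)$ by the group algebra of $H\cap K$.

By \cite{NNW}, the only proper nontrivial fusion subcategory of $\Z(\B)=\Z(\Vect(G))$ is $\Rep(G)$. Its image in $\B$ is $\Rep(H\cap K)\neq\Vect$. So $\B$ has no nontrivial faithful grading by a group.

Suppose that $\B$ is a central product of $\U\subseteq\A$ and $\V\subseteq\C$. Objects of $\B$ have supports in $G$, and supports multiply under tensor product. By counting, the supports of $\U$ and $\V$ must be all of $H$ and $K$. The Klein group $N\subset H$ contains $H\cap K$, so $\U$ has an object with support $N$. Since $\U$ and $\V$ commute, $NK=KN$. This is a subgroup of index $3$ in $A_5$, a contradiction.
\end{example}

We turn to the classification.

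\begin{definition}
A \emph{factorization triple} $(\Z,P,Q)$ consists of a braided tensor category $\Z$ equivalent to the center of a finite tensor category, and commutative algebras $P,Q\in\Z$ which centralize each other and for which $P\ot Q$ is simple. Triples are considered up to braided equivalence and isomorphism of algebras.
\end{definition}

\begin{theorem}\label{class}
(i) The map $(\B=\A\C)\mapsto(\Z(\B),L_\A,L_\C)$ is a bijection between factorizations of finite tensor categories, up to Morita transform, and factorization triples.

(ii) Let $P,Q\in\Z(\B)$ be simple commutative algebras which centralize each other, and let $\E$ be the M\"uger center of $\langle P\rangle$. Then $P\ot Q$ is simple if and only if $(P\cap\E)\ot(Q\cap\E)$ is simple.
\end{theorem}

\begin{proof}
The map is well defined by Theorem \ref{criterion} and Lemma \ref{embed}(b).

Let $P,Q$ be as in (ii), and let $S$ be a simple quotient algebra of $P\ot Q$ in $\Z(\B)$. By Lemma \ref{embed}(a), after replacing $\B$ by some ${}_R\B_R$ we may assume that $S\subseteq L$. Then $P$ and $Q$ embed in $L$, so $P=L_\A$ and $Q=L_\C$ by Lemma \ref{corr}(i). If $P\ot Q$ is simple, then $\B=\A\C$ by Theorem \ref{criterion}. Since the algebras of a factorization triple are simple by Subsection \ref{functors}, this proves surjectivity in (i).

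Suppose only that $(P\cap\E)\ot(Q\cap\E)=O_\A\ot O_\C$ is simple. Then $\A$ and $\C$ are transversal. The inclusions \eqref{incl} still hold, since their proof only used that $L_\A$ centralizes $L_\C$. So $\B=\A\C$ by Lemma \ref{commute} and Theorem \ref{structure}, and $P\ot Q$ is simple by Theorem \ref{criterion}. The other implication in (ii) holds because subalgebras of simple commutative algebras are simple.

It remains to prove injectivity. Let $\B=\A\C$ and $\tilde\B=\tilde\A\tilde\C$ have the same triple $(\Z,P,Q)$. Then $S:=P\ot Q=L_\D$ is also a subalgebra of the algebra $\tilde L$ of $\tilde\B$. So $\tilde L$ is an algebra in $\Z_S=\Z_\D(\B)$. Let $\Lambda\ne0$ be the underlying algebra in $\B$. The counit of the adjunction between $\Z$ and $\Z_S$ gives a surjective algebra map $\tilde L\to\Lambda$ in $\B$. Its restriction to $S$ is $\eps$ followed by the unit.

Let $R$ be a simple quotient algebra of $\Lambda$, and let $p:\tilde L\to R$ be the composite map. By Lemma \ref{embed}(a), $p$ satisfies \eqref{central}. Restricted to $S$, this identity says that $\eps|_S$ commutes with $R$. Hence $R\in\B[S]=\D$.

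The induced embedding $\tilde L\to L^R$ is an isomorphism, as both algebras have dimension $d(\Z)^{1/2}$. On $P$ and $Q$ it restricts to the embeddings of Lemma \ref{embed}(b). Therefore the equivalence $\tilde\B=\Z_{\tilde L}\cong\Z_{L^R}={}_R\B_R$ takes $\tilde\A=\tilde\B[P]$ to ${}_R\A_R$, and $\tilde\C=\tilde\B[Q]$ to ${}_R\C_R$.
\end{proof}

For the rest of this section let ${\rm char}\,k=0$. In a braided fusion category, simple commutative algebras are the same as connected \'etale algebras. We recall some facts from \cite[Section 4]{DGNO}. Equivariantization $\W\mapsto\W^G$ is a bijection from braided $G$-crossed fusion categories to braided fusion categories containing $\Rep(G)$. The centralizer of $\Rep(G)$ is $\W_1^G$. Its fusion subcategories containing $\Rep(G)$ correspond to $G$-stable fusion subcategories of $\W_1$, compatibly with centralizers. The category $\W^G$ is nondegenerate if and only if $\W_1$ is nondegenerate and the grading is faithful. In that case $\W^G$ and $\W_1$ are Witt equivalent, so one is a center if and only if the other is \cite[Section 5]{DMNO}.

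\begin{theorem}\label{classfus}
Factorizations of fusion categories in characteristic $0$, up to Morita transform, are in bijection with the following data:

(a) a finite group $G$ with a factorization $G=HK$;

(b) a faithfully graded braided $G$-crossed fusion category $\W$ whose trivial component $\W_1$ is a center;

(c) an $H$-equivariant connected \'etale algebra $P_1\in\W_1$ and a $K$-equivariant connected \'etale algebra $Q_1\in\W_1$, such that the fusion subcategory $\X$ generated by the objects $g(P_1)$, $g\in G$, centralizes $Q_1$ and has M\"uger center $\Vect$ or $\sVec$.

\noindent The data are normalized by requiring that $\Ind_H^GP_1$ generate $\X^G$. They are taken up to equivalence of $(G,\W)$ and conjugation of $(H,P_1)$ and $(K,Q_1)$. The corresponding factorization has
$$\Z(\B)=\W^G,\qquad L_\A=\Ind_H^GP_1,\qquad L_\C=\Ind_K^GQ_1.$$
\end{theorem}

\begin{proof}
By Theorem \ref{class}, we have to classify triples $(\Z,P,Q)$ with $\Z$ fusion.

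Given a triple, let $\Rep(G)$ be the largest Tannakian subcategory of the M\"uger center of $\langle P\rangle$, and write $\Z=\W^G$. Then (b) holds, and $P,Q\in\W_1^G$. We have $\langle P\rangle=\X^G$, where $\X$ centralizes $Q$ and has M\"uger center $\Vect$ or $\sVec$. In $\W_1$ the algebra $P$ is a product of connected \'etale algebras, which $G$ permutes transitively. So $P=\Ind_H^GP_1$, where $(H,P_1)$ is unique up to conjugation. Similarly $Q=\Ind_K^GQ_1$. Thus (c) and the normalization hold.

Conversely, start from any subgroups $H,K\subseteq G$ and normalized data (b), (c). Then $P=\Ind_H^GP_1$ and $Q=\Ind_K^GQ_1$ are connected \'etale algebras in $\W^G$ which centralize each other. The M\"uger center of $\langle P\rangle=\X^G$ is $(\X\cap\X')^G$, and its largest Tannakian subcategory is $\Rep(G)$. So the two constructions are mutually inverse.

It remains to show that the \'etale algebra $P\ot Q$ is connected if and only if $G=HK$. The algebras $g(P_1)$ and $g'(Q_1)$ are self-dual, and their common simple summands lie in $\X\cap\X'\subseteq\sVec$. The only connected \'etale algebra in $\sVec$ is $\one$, so $\Hom(\one,g(P_1)\ot g'(Q_1))=k$. Therefore $\Hom_{\W_1}(\one,P\ot Q)$ is the algebra of functions on $G/H\times G/K$. Its $G$-invariant part is one-dimensional exactly when $G=HK$.
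\end{proof}

\begin{remark}
For given $G$ and $\W_1$, the categories $\W$ in (b) are classified in \cite[Theorem 7.12]{ENO1} by a homomorphism from $G$ to the group of braided autoequivalences of $\W_1$, together with cohomological data in degrees $2$ and $3$. If $\X$ is nondegenerate, then $\W_1=\X\boxtimes\X'$, with $P_1$ in the first factor and $Q_1$ in the second.
\end{remark}

\section{Relative extensions of finite tensor categories}

The characteristic is again arbitrary. Let $\D\subseteq\C$ be tensor categories, let $\N$ be a nonzero right $\D$-module category, and put $\M=\N\boxtimes_\D\C$. Write $\N={}_R\D$ for an algebra $R\in\D$, not necessarily simple. Then $\M={}_R\C$, and the categories of right exact module endofunctors are
$$\End_\D(\N)={}_R\D_R\ \subseteq\ {}_R\C_R=\End_\C(\M).$$
A left action of a tensor category $\B$ on $\M$, commuting with $\C$, gives an exact monoidal functor $F:\B\to\End_\C(\M)$. Let $\Ker_\D(F)$ be the closed subcategory of objects $X$ with $F(X)\in\End_\D(\N)$, that is, with $X\ot\N\subseteq\N$.

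We call $F$ \emph{surjective} if every object of $\End_\C(\M)$ is a quotient of some $F(X)$. We call $F$ \emph{normal over $\D$} if every $X\in\B$ has a subobject $X_0$ with $F(X_0)=F(X)\cap\End_\D(\N)$.

\begin{definition}\label{relative}
Let $\A\subseteq\B$ be a tensor subcategory. The sequence
\begin{equation}\label{seq}
\A\to\B\xrightarrow{F}\End_\C(\N\boxtimes_\D\C)
\end{equation}
is \emph{exact relative to $\D$} if $F$ is surjective and normal over $\D$, $\A=\Ker_\D(F)$, and $\N$ is indecomposable exact over $\A$.
\end{definition}

For $\D=\Vect$ the last term is $\C\boxtimes\End(\N)$, and this is the definition of \cite{EG}. (The two notions of surjectivity agree by \cite[Subsection 2.2]{EG}.)

\begin{lemma}\label{surj}
The functor $F$ is surjective if and only if $\M$ is indecomposable exact over $\B$ and the right action $\C\to\B^*_\M$ is fully faithful.
\end{lemma}

\begin{proof}
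Suppose that $F$ is surjective. Fix $0\ne M\in\M$, put $U=M^*\ot_RM$, and let $p:U\to\one$ be the evaluation, which is surjective. For $N\in\M$, the bimodule $N\ot M^*$ sends $M$ to $N\ot U$. So $N$ is a quotient of $X\ot M$ for some $X\in\B$. By Lemma \ref{gen}, $\M$ is indecomposable exact.

Let $Y,Y'\in\C$, and let $\eta:(-\ot Y)\to(-\ot Y')$ be a morphism of $\B$-module functors. The identity $\eta_{T\ot_RM}=\id_T\ot_R\eta_M$ holds for $T=F(X)$. It passes to quotients, so it holds for all bimodules $T$. Taking $T=N\ot M^*$, we get $\eta_{N\ot U}=\id_N\ot g$, where $g=\id_{M^*}\ot_R\eta_M$. By naturality,
$$\eta_N\circ(\id_N\ot p\ot\id_Y)=\id_N\ot\big((p\ot\id_{Y'})g\big).$$
Hence $(p\ot\id_{Y'})g=f(p\ot\id_Y)$ for a unique $f:Y\to Y'$, and $\eta_N=\id_N\ot f$ for all $N$. So $\C\to\B^*_\M$ is fully faithful.

Conversely, suppose that $\M$ is indecomposable exact and $\C\subseteq\cS:=\B^*_\M$. The right adjoint of the forgetful functor $\Phi:\M\to\C$ is a $\C$-module functor, so it has the form $Y\mapsto M_0\ot Y$ with $M_0\in\M$. The same formula defines an exact $\cS$-module functor $\cS\to\M$. Let $\tilde\Phi:\M\to\cS$ be its left adjoint. Then $\Phi(M)$ is the largest quotient of $\tilde\Phi(M)$ lying in $\C$, and $\tilde\Phi\to\Phi$ is a surjection of $\C$-module functors.

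Any bimodule $T$ is a quotient of $T\ot R$, which is the functor $M\mapsto T\ot\Phi(M)$. Here $T$ is viewed as an object of $\M$. This functor is a quotient of $M\mapsto T\ot\tilde\Phi(M)$, which belongs to $\End_\cS(\M)=\B$. So $F$ is surjective.
\end{proof}

\begin{lemma}\label{normal}
Suppose that $\M$ is indecomposable exact over $\B$. Let $\A\subseteq\Ker_\D(F)$ be a tensor subcategory over which $\N$ is indecomposable exact, and put $A=\uEnd_\B(R)$. Then $A\in\A$ if and only if $F$ is normal over $\D$ and $\A=\Ker_\D(F)$. In this case $\M=\B_A$ and $\N=\A_A$.
\end{lemma}

\begin{proof}
Let $J$ be the left adjoint of $F$. We claim that $F$ is normal over $\D$ if and only if $J({}_R\D_R)\subseteq\Ker_\D(F)$. If $F$ is normal and $T\in{}_R\D_R$, then the unit $T\to FJ(T)$ lands in $F(X_0)$ for a subobject $X_0\subseteq J(T)$ lying in $\Ker_\D(F)$. By adjunction $X_0=J(T)$. Conversely, given $X$, put $T=F(X)\cap{}_R\D_R$. Then the image $X_0$ of $J(T)\to X$ satisfies $F(X_0)=T$. This proves the claim.

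For $N\in\M$ we have
$$\Hom(N\ot R,F(X))=\Hom_\M(N,X\ot R)=\Hom_\B(X^*,\uHom(N,R)).$$
So $J(N\ot R)={}^*\uHom(N,R)$, and in particular $J(R\ot R)={}^*A$. Thus normality and $\A=\Ker_\D(F)$ imply $A\in\A$.

Suppose that $A\in\A$. The objects of $\N$ are the quotients of the objects $X\ot R$ with $X\in\A$. So the equivalence $\uHom(R,-):\M\to\B_A$ identifies $\N$ with $\A_A$. If $X\in\Ker_\D(F)$, then $X\ot A\in\A$, so $X\in\A$. Finally, every $T\in{}_R\D_R$ is a quotient of $(X\ot R)\ot R$ for some $X\in\A$. So $J(T)$ is a quotient of $X\ot{}^*A\in\A$, and $F$ is normal by the claim.
\end{proof}

We now come to the generalization of \cite[Theorem 4.1]{G}, which is the case of fusion categories in characteristic $0$ with $\D=\Vect$.

\begin{theorem}\label{main}
(i) Let \eqref{seq} be exact relative to $\D$. Then $\M=\N\boxtimes_\D\C$ is indecomposable exact over $\B$, and there is a factorization
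$$\B^*_\M=\A^*_\N\,\C\qquad\text{with}\qquad\A^*_\N\cap\C=\D.$$
In particular, $d(\B)d(\D)=d(\A)d(\C)$.

(ii) Let $\cS=\T\C$ be any factorization of a finite tensor category, and let $\D=\T\cap\C$. Let $\N$ be an indecomposable exact right $\T$-module category. Then $\M:=\N\boxtimes_\T\cS$ equals $\N\boxtimes_\D\C$, and the sequence
$$\End_\T(\N)\to\End_\cS(\M)\to\End_\C(\M)$$
is exact relative to $\D$. For $\N=\T$ it is $\T\to\cS\to\End_\C(\cS)$.

(iii) The constructions in (i) and (ii) are mutually inverse bijections between equivalence classes of relative exact sequences and equivalence classes of pairs $(\cS=\T\C,\ \N)$.
\end{theorem}

\begin{proof}
(i) By Lemmas \ref{surj} and \ref{normal}, $\M=\B_A$ is indecomposable exact, and both $\C$ and $\A^*_\N={}_A\A_A$ are tensor subcategories of $\B^*_\M={}_A\B_A$. The object of $\M$ underlying $Z\in{}_A\B_A$ is $R\ot Z$, the result of acting by $Z$ on $R\in\M$. So $Y\in\C$ lies in ${}_A\A_A$ if and only if $R\ot Y\in\N$, that is, $Y\in\D$.

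Let $Z\in{}_A\B_A$. As an object of $\M={}_R\C$, it is a quotient of a free module $R\ot Y$ with $Y\in\C$. In other words, $Z$ is a quotient of $Y$ as a right $A$-module. The bimodule $Z$ is a quotient of $A\ot Z$, hence of $A\ot Y=(A\ot A)\ot_AY$. Since $A\ot A\in{}_A\A_A$, we get $\B^*_\M=\A^*_\N\,\C$. The dimension formula follows from Proposition \ref{product}.

(ii) By Proposition \ref{product}, $\M=\N\boxtimes_\T\T\boxtimes_\D\C=\N\boxtimes_\D\C$. Write $\N={}_B\T$ for a simple algebra $B\in\T$. Then $\M={}_B\cS$, and
$$\A:=\End_\T(\N)={}_B\T_B\ \subseteq\ {}_B\cS_B=\End_\cS(\M)=:\B.$$
The categories $\N$ and $\M$ are indecomposable exact over $\A$ and $\B$, respectively, and $\B^*_\M=\cS\supseteq\C$. So $F$ is surjective by Lemma \ref{surj}. For $N\in\N$, the algebra $\uEnd_\B(N)=N\ot N^*$ lies in ${}_B\T_B$. Hence Lemma \ref{normal} shows that the sequence is exact.

(iii) Starting from $(\cS=\T\C,\N)$, we recover $\B^*_\M=\cS$ and $\A^*_\N=\T$, with their actions, by double duality. Starting from \eqref{seq}, the action functor $\N\boxtimes_{\A^*_\N}\B^*_\M\to\M$ becomes the identity under the identification in (ii). So it is an equivalence, and double duality recovers $\A\subseteq\B$ together with the action on $\M$.
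\end{proof}

Combining Theorem \ref{main} with Section 4 gives the structure of all relative extensions.

\begin{corollary}\label{ext}
Let \eqref{seq} be exact relative to $\D$.

(i) The category $\B$ is Morita equivalent to a category with a symmetric grading, whose base is incompressible and whose neutral component is a central product $\U\boxtimes_\Y\V$. Here $\U$ and $\V$ are tensor subcategories of categories Morita equivalent to $\A$ and $\C$, and the M\"uger center of $\Y$ is the base.

(ii) Suppose that ${\rm char}\,k=0$ and that $\A$, $\C$ are fusion categories. Then $\B$ is a fusion category. It is Morita equivalent to an extension of such a product $\U\boxtimes_\Y\V$ by a finite group, and $\Z(\B)=\W^G$ for a datum as in Theorem \ref{classfus}.
\end{corollary}

\begin{proof}
Part (i) is Theorem \ref{structure} for $\B^*_\M=\A^*_\N\,\C$. In (ii), $\B^*_\M$ is an exact module category over the fusion category $\A^*_\N\boxtimes\C^{\op}$ by Proposition \ref{product}. So it is semisimple, and Corollary \ref{fusion} and Theorem \ref{classfus} apply.
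\end{proof}

\begin{example}
Let $F:\B\to\C$ be any surjective tensor functor. Let $\A\subseteq\B$ be any tensor subcategory containing $F^r(\one)$, and let $\D$ be its image in $\C$. Take $\N=\D$ and $R=\one$, so that $A=F^r(\one)$. By Lemma \ref{normal}, $\A\to\B\to\C$ is exact relative to $\D$. Hence $\B^*_\C=\A^*_\D\,\C$, with intersection $\D$. This factorization is exact only when $\D=\Vect$, in which case $F$ is normal in the sense of \cite{BN}.

For instance, let $N\subseteq H\subseteq G$ be finite groups with $N$ normal in $G$. Then $\Rep(G/N)\to\Rep(G)\to\Rep(H)$ is exact relative to $\Rep(H/N)$, whether or not $H$ is normal.
\end{example}

Theorems \ref{structure}, \ref{class} and \ref{main} hold for all finite tensor categories, but we have reduced the classification to finite groups and their cohomology only for fusion categories in characteristic $0$. We therefore end with a question.

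\begin{question}
Is there an analog of Theorem \ref{classfus} for nonsemisimple categories, in which $G$ is a finite supergroup or, more generally, a finite group scheme in an incompressible symmetric category?
\end{question}

\end{document}
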